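\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Divv}{\mathrm{div}_v}
\newcommand{\Divx}{\mathrm{div}_x}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short derivation of the hydrodynamic limit\\
for kinetic flocking models of Cucker--Smale type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aceves-S\'anchez, Bostan, Carrillo and Degond found the fluid equations satisfied
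by the leading term of the Hilbert expansion of a kinetic flocking model with
alignment, noise and a radial velocity potential. We give a short proof of their
theorem, in every dimension and with the same coefficients. The collision flux
exerts no torque, and its linearization is a weighted gradient. Projecting an
infinitesimal rotation onto gradients therefore produces a collision invariant.
The parity of this one scalar function then yields the orientation equation. No
classification of the collision invariants, and no description of their form,
is needed.
\end{abstract}

\section{Introduction}

Alignment models of Vicsek or Cucker--Smale type \cite{Vic,CS} describe
individuals that adjust their velocities to those of their neighbors. When the
individuals are self-propelled, momentum is not conserved. The main task in
deriving a fluid model is then to find an equation for the mean orientation.

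Let $d\ge2$ and $\sigma>0$. For a function $f$ of $v\in\R^d$ we set
\[
\rho[f]=\int_{\R^d}f\dd v,\qquad j[f]=\int_{\R^d}vf\dd v,\qquad
\Omega[f]=\frac{j[f]}{|j[f]|},
\]
with $\Omega[f]=0$ if $j[f]=0$. The model of Aceves-S\'anchez, Bostan, Carrillo
and Degond \cite{ABCD} is
\begin{equation}\label{eq:main}
\partial_tf^\eps+v\cdot\nabla_xf^\eps=\frac1\eps Q(f^\eps),\qquad
f^\eps(0,x,v)=\fin(x,v),
\end{equation}
for $(t,x,v)\in\R_+\times\R^d\times\R^d$, where
\[
Q(f)=\Divv\{\sigma\nabla_vf+f(v-\Omega[f])+f\nabla_vV(|v|)\}.
\]
The potential $V$ accounts for self-propulsion and friction, the usual example
being $V_{\alpha,\beta}(r)=\beta r^4/4-\alpha r^2/2$ with $\alpha,\beta>0$. The
equilibria are multiples of the probability densities
\[
M_\Omega(v)=\frac{1}{Z_\Omega}\exp\Big(-\frac{\Phi_\Omega(v)}\sigma\Big),\qquad
\Phi_\Omega(v)=\frac{|v-\Omega|^2}{2}+V(|v|).
\]

For velocities on the sphere, Degond and Motsch \cite{DM} obtained the
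orientation equation by introducing generalized collision invariants; see
\cite{Fro} for arbitrary dimension. The derivation in \cite{ABCD}, which builds
on \cite{BC17}, computes the adjoint of the linearized collision operator and
determines its kernel by diagonalizing a pressure tensor. The elements of the
kernel are assembled into an equivariant vector field, a structure lemma reduces
this field to a scalar profile $\chi$, and its tensor moments give the fluid
equations. Bostan and Carrillo \cite{BC20} extend this method to a model with
phase transition. Jiang, Luo and Zhang \cite{JLZ} also start from the kernel of
the adjoint. They prove convergence as $\eps\to0$ for well-prepared data, for
$d=3$ and $V=V_{\alpha,\beta}$, under a condition on $\alpha$ and $\beta$.

Our purpose is to give a simpler proof of \cite[Theorem 1.1]{ABCD}, which reads
as follows. As in that paper, the statement concerns the terms of a Hilbert
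expansion and does not assert its convergence. The hypotheses of \cite{ABCD} on
$V$ and the precise meaning of the expansion are given in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $\fin\ge0$ be smooth, with $\Omega[\fin(x,\cdot)]\neq0$ for all $x$. The
leading term of a Hilbert expansion $f^\eps=f+\eps f_1+\dots$ of \eqref{eq:main}
has the form $f=\rho(t,x)M_{\Omega(t,x)}(v)$, where $|\Omega|=1$ and, on
$\R_+\times\R^d$,
\begin{gather}
\partial_t\rho+\Divx(c_1\rho\Omega)=0,\label{eq:rho}\\
\partial_t\Omega+c_2(\Omega\cdot\nabla_x)\Omega
+\sigma(I_d-\Omega\otimes\Omega)\frac{\nabla_x\rho}{\rho}=0,\label{eq:Omega}
\end{gather}
with initial values $\rho[\fin]$ and $\Omega[\fin]$. The coefficients are
\begin{align}
c_1&=\frac{\int_0^\infty r^d\int_0^\pi\cos\theta\;e(\cos\theta,r)
\sin^{d-2}\theta\dd\theta\dd r}
{\int_0^\infty r^{d-1}\int_0^\pi e(\cos\theta,r)
\sin^{d-2}\theta\dd\theta\dd r},\label{eq:c1}\\[1ex]
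c_2&=\frac{\int_0^\infty r^{d+1}\int_0^\pi\cos\theta\;\chi(\cos\theta,r)\,
e(\cos\theta,r)\sin^{d-1}\theta\dd\theta\dd r}
{\int_0^\infty r^{d}\int_0^\pi\chi(\cos\theta,r)\,e(\cos\theta,r)
\sin^{d-1}\theta\dd\theta\dd r}.\label{eq:c2}
\end{align}
Here $e(c,r)=\exp\big(\frac{rc}{\sigma}-\frac{r^2+1}{2\sigma}
-\frac{V(r)}{\sigma}\big)$, and $\chi$ satisfies on $(-1,1)\times(0,\infty)$
\begin{multline}\label{eq:chi}
-\sigma\partial_c\big[r^{d-3}(1-c^2)^{\frac{d-1}2}e\,\partial_c\chi\big]
-\sigma\partial_r\big[r^{d-1}(1-c^2)^{\frac{d-3}2}e\,\partial_r\chi\big]\\
+\sigma(d-2)r^{d-3}(1-c^2)^{\frac{d-5}2}e\,\chi=r^d(1-c^2)^{\frac{d-2}2}e.
\end{multline}
\end{theorem}

The proof is guided by the fact that the flux in $Q$ exerts no torque. For an
antisymmetric matrix $A$ and a smooth, rapidly decaying $f$,
\begin{equation}\label{eq:torque}
\int_{\R^d}\big(\sigma\nabla_vf+f\nabla_v\Phi_{\Omega[f]}\big)\cdot Av\dd v
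=-\Omega[f]\cdot Aj[f]=0 .
\end{equation}
This gives no conservation law, because $Av$ is not a gradient. The linearized
flux, however, is $M_\Omega$ times a gradient. When testing it we may replace
$Av$ by its projection $\nabla_v\psi$ onto gradients in $L^2(M_\Omega\dd v)$, so
$\psi$ is a collision invariant. This observation takes the place of the
adjoint, its kernel and the pressure tensor
\cite[Proposition 3.1(2)--(3), Lemmas 3.1 and 3.2]{ABCD}.

A second saving comes from working at one point $(t,x)$ and in one direction
orthogonal to $\Omega$. There $\psi$ is integrated against a quadratic
polynomial in $v$, and by parity only two monomials contribute. Both involve
only the first angular Fourier coefficient of $\psi$, which we take as the
\emph{definition} of $\chi$. The equivariant vector field, its structure lemma
\cite[Lemma 4.1]{ABCD} and its tensor moments are thus not needed, and
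\eqref{eq:chi} follows from one choice of test function.

We keep from \cite{ABCD} the functional setting, the energy argument for the
equilibria, the linearization of $Q$, and the use of a variational problem whose
uniqueness gives the symmetries of its solution. The variational construction of
invariants goes back to \cite{DM}. Rotation invariance and gradient structure
have also been combined before to study linearized Fokker--Planck operators: by
Bertini, Giacomin and Pakdaman \cite{BGP} for plane rotators, through a weighted
$H^{-1}$ scalar product, and by Wang, Zhang and Zhang \cite{WZZ} for the
Doi--Onsager equation, through a factorization of the linearized operator. Our
projection is a form of the same idea. A link between generalized collision
invariants and Noether's theorem is suggested in \cite{DFL}. No result of these
papers is used in the proof.

Section~\ref{sec:prelim} fixes the setting and determines the equilibria. The
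collision invariant is constructed in Section~\ref{sec:inv}, and the
coefficients are identified in Section~\ref{sec:coef}. Section~\ref{sec:hydro}
concludes the proof and discusses the Hilbert expansion.

\section{Preliminaries}\label{sec:prelim}

We take $V$ locally Lipschitz on $[0,\infty)$, so that $Q$ makes sense in
distributions. Let $L^2_{M_\Omega}$ and $H^1_{M_\Omega}$ be the Lebesgue and
Sobolev spaces with weight $M_\Omega$. The hypotheses of \cite{ABCD} are that,
for $\Omega\in\Sp^{d-1}$, we have $Z_\Omega<\infty$, $|v|\in L^2_{M_\Omega}$,
and, for some $\lambda>0$,
\begin{equation}\label{eq:Poincare}
\lambda\int_{\R^d}\Big|h-\int_{\R^d}hM_\Omega\dd v'\Big|^2M_\Omega\dd v
\le\sigma\int_{\R^d}|\nabla_vh|^2M_\Omega\dd v,\qquad h\in H^1_{M_\Omega}.
\end{equation}
By rotation, $Z_\Omega=Z$ is independent of $\Omega\in\Sp^{d-1}$. The density
$M_0$ is also defined, since $\exp(-\Phi_0/\sigma)\le C(M_\Omega+M_{-\Omega})$.
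Taking $h=\min(|v|^2,n)$ in \eqref{eq:Poincare} and letting $n\to\infty$ shows
that quadratic polynomials belong to $L^2_{M_\Omega}$.

Since $M_\Omega$ is positive and continuous, truncation and mollification show
that $C_c^\infty(\R^d)$ is dense in $H^1_{M_\Omega}$. Hence, for
$p\in L^2_{M_\Omega}$ and $\mu,h\in H^1_{M_\Omega}$,
\begin{equation}\label{eq:Green}
pM_\Omega=\Divv(M_\Omega\nabla_v\mu)\quad\Longrightarrow\quad
\int_{\R^d}phM_\Omega\dd v=-\int_{\R^d}\nabla_v\mu\cdot\nabla_vh\,M_\Omega\dd v.
\end{equation}

\begin{defin}\label{def:Hilbert}
A Hilbert expansion of \eqref{eq:main} consists of $f\ge0$ and $f_1$, with
$f/M_{\Omega[f]}$ and $f_1/M_{\Omega[f]}$ in $H^1_{M_{\Omega[f]}}$ at each
$(t,x)$, and with $\rho[f]>0$ and $j[f]$ of class $C^1$ in $(t,x)$, which satisfy
the equations of orders $\eps^{-1}$ and $\eps^0$,
\begin{gather}
Q(f)=0,\label{eq:order0}\\
\partial_tf+v\cdot\nabla_xf=\mathcal L_ff_1
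:=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}Q(f+sf_1)
\qquad\text{wherever }j[f]\ne0,\label{eq:order1}
\end{gather}
and the initial condition. The latter is $f|_{t=0}=\fin$. To allow data out of
equilibrium, as \cite{ABCD} does, we only require that its two sides have the
same density and orientation.
\end{defin}

The positivity and differentiability required here are those needed to write
\eqref{eq:rho}--\eqref{eq:Omega}. We return to the initial condition in
Remark~\ref{rem:layer}.

All computations will be done for one orientation. Let $E_1,\dots,E_d$ be the
canonical basis of $\R^d$, write $\nabla=\nabla_v$, and set
\[
M=M_{E_d},\qquad H=H^1_M,\qquad \av{h}=\int_{\R^d}hM\dd v,\qquad c_1=\av{v_d}.
\]
The weight $M$ is even in each of $v_1,\dots,v_{d-1}$ and symmetric under their
permutations. In particular $\av{v}=c_1E_d$. The infinitesimal rotation we use is
\[
K(v)=v_dE_1-v_1E_d .
\]

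\begin{lemma}\label{lem:rot}
For every $h\in H$,
\begin{equation}\label{eq:rot}
\sigma\av{K\cdot\nabla h}=\av{v_1h}.
\end{equation}
Moreover $\sigma c_1=\av{v_i^2}>0$ for $1\le i<d$.
\end{lemma}

\begin{proof}
The field $K$ is divergence free and orthogonal to $v$, and $M$ is
$\exp(v_d/\sigma)$ times a radial function. Thus $\sigma\,\Divv(MK)=-v_1M$. This
gives \eqref{eq:rot} for $h\in C_c^\infty$, and then for $h\in H$ by density.
For the last assertion take $h=v_1$.
\end{proof}

\begin{lemma}\label{lem:eq}
If $f/M_{\Omega[f]}\in H^1_{M_{\Omega[f]}}$ and $Q(f)=0$, then
$f=\rho[f]M_{\Omega[f]}$ and $j[f]=c_1\rho[f]\Omega[f]$.
\end{lemma}

\begin{proof}
With $\Omega=\Omega[f]$ we have
$Q(f)=\sigma\,\Divv(M_\Omega\nabla(f/M_\Omega))$. By \eqref{eq:Green} with $p=0$
and $\mu=h=f/M_\Omega$, the function $f/M_\Omega$ is constant. The formula for
$j[f]$ is trivial if $\Omega=0$, and otherwise follows from $\av v=c_1E_d$ by
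rotation.
\end{proof}

\section{Construction of a collision invariant}\label{sec:inv}

We first project $K$ onto gradients.

\begin{lemma}\label{lem:psi}
There is a unique $\psi\in H$ with $\av\psi=0$ such that
\begin{equation}\label{eq:psi}
\av{\nabla\psi\cdot\nabla h}=\av{K\cdot\nabla h}=\frac1\sigma\av{v_1h}
\qquad\text{for all }h\in H.
\end{equation}
It is odd in $v_1$ and even in $v_i$ for $1<i<d$, and $\av{v_1\psi}>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Poincare}, $\{h\in H:\av h=0\}$ is a Hilbert space for the scalar
product $\av{\nabla g\cdot\nabla h}$. Since $|K|\in L^2_M$, the Riesz theorem
gives a unique $\psi$ satisfying the first equality on this space. The equality
extends to $H$ because both sides vanish on constants. The second equality is
\eqref{eq:rot}.

For $i<d$ the reflection $R_i:v_i\mapsto-v_i$ preserves $M$, so
$\sigma\av{\nabla(\psi\circ R_i)\cdot\nabla h}=\av{(R_iv)_1h}$ for all $h\in H$.
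The parities follow by uniqueness. Finally, $h=v_1$ gives
$\av{\partial_{v_1}\psi}=c_1\ne0$, and then $h=\psi$ gives
$\av{v_1\psi}=\sigma\av{|\nabla\psi|^2}>0$.
\end{proof}

The next statement says that $1$ and $\psi$ are collision invariants. For $\psi$
it is the linearized form of \eqref{eq:torque}.

\begin{proposition}\label{prop:inv}
Let $f=\rho M$ with $\rho>0$, and suppose that $\mathcal L_f(gM)=pM$ with
$g\in H$ and $p\in L^2_M$. Then $\av p=\av{p\psi}=0$.
\end{proposition}

\begin{proof}
Since $j[f]=c_1\rho E_d$, the derivative of $\Omega[f+sgM]$ at $s=0$ is
$(c_1\rho)^{-1}\sum_{i<d}\av{v_ig}E_i$. Differentiating $Q(f+sgM)$, we get
\begin{equation}\label{eq:lin}
\mathcal L_f(gM)=\Divv(M\nabla\mu),\qquad
\mu=\sigma g-\frac1{c_1}\sum_{i<d}\av{v_ig}\,v_i\in H .
\end{equation}
Now \eqref{eq:Green} with $h=1$ gives $\av p=0$. With $h=\psi$ it gives, by
\eqref{eq:psi} and \eqref{eq:rot},
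\[
-\av{p\psi}=\av{\nabla\psi\cdot\nabla\mu}=\av{K\cdot\nabla\mu}
=\av{v_1g}-\frac{\av{v_d}}{c_1}\av{v_1g}=0.\qedhere
\]
\end{proof}

\section{Identification of the coefficients}\label{sec:coef}

Off the axis $\R E_d$ we write $v=(r\sqrt{1-c^2}\,\omega,\,rc)$, with
$(c,r)\in D=(-1,1)\times(0,\infty)$ and $\omega\in\Sp^{d-2}$. In these spherical
coordinates
\begin{gather*}
M\dd v=Z^{-1}m\dd c\dd r\dd\omega,\qquad
m=r^{d-1}(1-c^2)^{\frac{d-3}2}e(c,r),\\
\nabla g\cdot\nabla h=\frac{1-c^2}{r^2}\,\partial_cg\,\partial_ch
+\partial_rg\,\partial_rh
+\frac{\nabla_\omega g\cdot\nabla_\omega h}{r^2(1-c^2)} .
\end{gather*}
For $d=2$, the set $\Sp^0=\{\pm1\}$ carries the counting measure and
$\nabla_\omega=0$. We define $\chi\in H^1_{\mathrm{loc}}(D)$ and $c_2$ by
\begin{equation}\label{eq:defchi}
\chi(c,r)=\frac1\kappa\int_{\Sp^{d-2}}\psi\,\omega_1\dd\omega,\qquad
\kappa=\int_{\Sp^{d-2}}\omega_1^2\dd\omega,\qquad
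c_2=\frac{\av{v_dv_1\psi}}{\av{v_1\psi}} .
\end{equation}

\begin{proposition}\label{prop:coef}
The function $\chi$ is a weak solution of \eqref{eq:chi}, and $c_1$, $c_2$ are
given by \eqref{eq:c1}, \eqref{eq:c2}.
\end{proposition}

\begin{proof}
Take $h=\varphi(c,r)\,\omega_1$ in \eqref{eq:psi}, with
$\varphi\in C_c^\infty(D)$, and integrate first in $\omega$. Since
$-\Delta_\omega\omega_1=(d-2)\omega_1$, we have
$\int\nabla_\omega\psi\cdot\nabla_\omega\omega_1\dd\omega=(d-2)\kappa\chi$.
Therefore
\[
\sigma\int_D\Big[\frac{1-c^2}{r^2}\,\partial_c\chi\,\partial_c\varphi
+\partial_r\chi\,\partial_r\varphi
+\frac{(d-2)\chi\varphi}{r^2(1-c^2)}\Big]m\dd c\dd r
=\int_Dr\sqrt{1-c^2}\,\varphi\,m\dd c\dd r,
\]
which is the weak form of \eqref{eq:chi}. In the same coordinates, for $k=0,1$,
\[
\av{v_d}=\frac{\int_Drc\,m\dd c\dd r}{\int_Dm\dd c\dd r},\qquad
\av{v_d^kv_1\psi}=\frac\kappa Z\int_D(rc)^k\,r\sqrt{1-c^2}\,\chi\,m\dd c\dd r .
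\]
The substitution $c=\cos\theta$ gives \eqref{eq:c1} and \eqref{eq:c2}.
\end{proof}

\begin{remark}
Equation \eqref{eq:chi} is stated without boundary conditions, so we note that
\eqref{eq:defchi} selects the same solution as \cite{ABCD}. There $\chi$ is
defined by $\psi_{E_1}=\chi\,\omega_1$, where $\psi_{E_1}$ is the mean-zero
solution of $\sigma\av{\nabla\psi_{E_1}\cdot\nabla h}=\av{v_1h}$. By uniqueness
$\psi_{E_1}=\psi$, so the two definitions agree.
\end{remark}

\section{Hydrodynamic equations}\label{sec:hydro}

\subsection{Proof of Theorem \ref{thm:main}}

By \eqref{eq:order0} and Lemma~\ref{lem:eq}, $f=\rho M_\Omega$, where
$\rho=\rho[f]$ and $\Omega=\Omega[f]=j[f]/(c_1\rho)$ are of class $C^1$. By the
initial condition they equal $\rho[\fin]$ and $\Omega[\fin]$ at $t=0$. The
continuous function $|\Omega|$ takes values in $\{0,1\}$ and equals $1$ at
$t=0$, so $|\Omega|=1$ everywhere.

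Fix a point $(t,x)$ and a unit vector $W$ orthogonal to $\Omega(t,x)$. The
equations are invariant under a constant orthogonal change of coordinates applied
to both $x$ and $v$, so we may assume that $\Omega(t,x)=E_d$ and $W=E_1$. Since
$|\Omega|=1$, the first derivatives of $\Omega_d$ vanish at this point. Since
$M_\Omega$ is $\exp(v\cdot\Omega/\sigma)$ times a function of $v$ alone, we have
there $\partial_tf+v\cdot\nabla_xf=pM$, with
\[
p(v)=\partial_t\rho+v\cdot\nabla_x\rho
+\frac\rho\sigma\sum_{i<d}v_i\,(\partial_t\Omega_i+v\cdot\nabla_x\Omega_i).
\]
This polynomial has degree at most two, so $p\in L^2_M$. By \eqref{eq:order1} and
Proposition~\ref{prop:inv}, $\av p=\av{p\psi}=0$.

By the parity of $M$, only the monomials $1$, $v_d$ and $v_i^2$ contribute to
$\av p$. Lemma~\ref{lem:rot} gives
\begin{equation}\label{eq:mass}
\av p=\partial_t\rho+c_1\partial_{x_d}\rho
+c_1\rho\sum_{i<d}\partial_{x_i}\Omega_i
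=\partial_t\rho+\Divx(c_1\rho\Omega),
\end{equation}
which proves \eqref{eq:rho}. By the parity of $\psi$, only $v_1$ and $v_dv_1$
contribute to $\av{p\psi}$, so
\begin{align}
\av{p\psi}&=\av{v_1\psi}\Big(\partial_{x_1}\rho
+\frac\rho\sigma\,\partial_t\Omega_1\Big)
+\av{v_dv_1\psi}\,\frac\rho\sigma\,\partial_{x_d}\Omega_1\notag\\
&=\frac\rho\sigma\,\av{v_1\psi}\;W\cdot\Big(\partial_t\Omega
+c_2(\Omega\cdot\nabla_x)\Omega+\sigma\frac{\nabla_x\rho}\rho\Big).
\label{eq:dir}
\end{align}
As $\av{v_1\psi}>0$ and $W\perp\Omega$ is arbitrary, the vector in the last
parentheses is annihilated by $I_d-\Omega\otimes\Omega$. Its first two terms are
already orthogonal to $\Omega$, so this is \eqref{eq:Omega}. The formulas for the
coefficients are those of Proposition~\ref{prop:coef}. \qed

\subsection{Properties of the Hilbert expansion}

Nothing in this subsection is needed for Theorem~\ref{thm:main}. We first check
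that, although we have not classified the collision invariants, no solvability
condition has been missed.

\begin{proposition}
Let $\rho>0$ and $\Omega\in\Sp^{d-1}$ be a $C^1$ solution of
\eqref{eq:rho}--\eqref{eq:Omega}, and let $f=\rho M_\Omega$. At every $(t,x)$,
equation \eqref{eq:order1} has a solution $f_1$ with
$f_1/M_\Omega\in H^1_{M_\Omega}$.
\end{proposition}

\begin{proof}
In the coordinates used above, \eqref{eq:mass} and \eqref{eq:dir} give
$\av p=\av{p\psi}=0$. Since $\av p=0$, the Riesz theorem provides $g\in H$ with
$\sigma\av{\nabla g\cdot\nabla h}=-\av{ph}$ for all $h\in H$. Taking $h=\psi$
and using \eqref{eq:psi}, we find $\av{v_1g}=0$. As $W$ is arbitrary,
$\av{v_ig}=0$ for all $i<d$. Thus $\mu=\sigma g$ in \eqref{eq:lin}, and $f_1=gM$
solves \eqref{eq:order1}.
\end{proof}

\begin{remark}\label{rem:layer}
If $\fin$ is not a local equilibrium, the initial value $\Omega[\fin]$ is a
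matching convention, both here and in \cite{ABCD}. It cannot in general be
deduced from \eqref{eq:main}, because the orientation may turn in the initial
layer. Indeed, let $V=V_{\alpha,\beta}$ and let $g(\tau,v)$ be a smooth, rapidly
decaying solution of $\partial_\tau g=Q(g)$. Its first moment satisfies
\[
|j[g]|\,\frac{\mathrm d}{\mathrm d\tau}\Omega[g]
=-\beta\,(I_d-\Omega[g]\otimes\Omega[g])\int_{\R^d}|v|^2v\,g\dd v .
\]
The right side is nonzero at $\tau=0$ if $g(0,\cdot)$ consists of two narrow
bumps of equal mass at $E_1$ and $2E_2$. For small $\tau_0>0$, the solutions
$g(t/\eps,v)$ and $g(\tau_0+t/\eps,v)$ of the kinetic equation then have
different initial orientations. Yet if one of them has a limit for $t>0$ as
$\eps\to0$, the other has the same limit.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCD} P.~Aceves-S\'anchez, M.~Bostan, J.~A.~Carrillo, P.~Degond,
Hydrodynamic limits for kinetic flocking models of Cucker--Smale type,
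\emph{Math. Biosci. Eng.} 16 (2019), 7883--7910. Statement numbers refer to
arXiv:1901.11132.

\bibitem{BGP} L.~Bertini, G.~Giacomin, K.~Pakdaman, Dynamical aspects of mean
field plane rotators and the Kuramoto model, \emph{J. Stat. Phys.} 138 (2010),
270--290; arXiv:0911.1499.

\bibitem{BC17} M.~Bostan, J.~A.~Carrillo, Reduced fluid models for
self-propelled particles interacting through alignment, \emph{Math. Models
Methods Appl. Sci.} 27 (2017), 1255--1299.

\bibitem{BC20} M.~Bostan, J.~A.~Carrillo, Fluid models with phase transition for
kinetic equations in swarming, \emph{Math. Models Methods Appl. Sci.} 30 (2020);
arXiv:1912.00267.

\bibitem{CS} F.~Cucker, S.~Smale, Emergent behavior in flocks, \emph{IEEE Trans.
Automat. Control} 52 (2007), 852--862.

\bibitem{DFL} P.~Degond, A.~Frouvelle, J.-G.~Liu, From kinetic to fluid models
of liquid crystals by the moment method, \emph{Kinet. Relat. Models} 15 (2022);
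arXiv:2106.16228.

\bibitem{DM} P.~Degond, S.~Motsch, Continuum limit of self-driven particles with
orientation interaction, \emph{Math. Models Methods Appl. Sci.} 18 (2008),
1193--1215.

\bibitem{Fro} A.~Frouvelle, A continuum model for alignment of self-propelled
particles with anisotropy and density-dependent parameters, \emph{Math. Models
Methods Appl. Sci.} 22 (2012); arXiv:0912.0594.

\bibitem{JLZ} N.~Jiang, Y.-L.~Luo, T.-F.~Zhang, From kinetic flocking model of
Cucker--Smale type to self-organized hydrodynamic model, arXiv:2302.05700.

\bibitem{Vic} T.~Vicsek, A.~Czir\'ok, E.~Ben-Jacob, I.~Cohen, O.~Shochet, Novel
type of phase transition in a system of self-driven particles, \emph{Phys. Rev.
Lett.} 75 (1995), 1226--1229.

\bibitem{WZZ} W.~Wang, P.~Zhang, Z.~Zhang, The small Deborah number limit of the
Doi--Onsager equation to the Ericksen--Leslie equation, \emph{Comm. Pure Appl.
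Math.} 68 (2015), 1326--1398; arXiv:1206.5480.

\end{thebibliography}

\end{document}
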